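# The χ_y-genera of the moduli of parabolic sheaves on K3 surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be a smooth curve of genus $g$ on a complex projective K3 surface. We study stable sheaves of rank $r$, together with a subsheaf or a quotient of rank one of their restriction to $D$. For $r=1$ the moduli schemes are parabolic Hilbert schemes in the sense of Mochizuki. We prove a product formula for their virtual $\chi_y$-genera for all $r$ and $g$.

In rank two the generating function is a Jacobi form. This establishes, for virtual invariants of K3 surfaces, the behaviour conjectured by Kapranov, with no condition on the self-intersection of the curve.

Keywords: parabolic sheaf, K3 surface, Jacobi form. MSC: 14J60, 14J28, 14D20.

## 1. Introduction

### 1.1 Preliminary

#### 1.1.1 Parabolic sheaves of higher rank and our purpose

Mochizuki [Mo1] proved that the moduli of ideal sheaves with a parabolic structure along a smooth curve are smooth. He also found an infinite product for their classes in the Grothendieck ring. In higher rank the moduli of parabolic sheaves are obstructed in general, but they carry virtual fundamental classes [Mo2]. We ask what becomes of the product formula.

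Kapranov [Kap] conjectured that, when the Vafa–Witten series of a surface is modular, the generating function of the Euler characteristics of moduli of parabolic bundles is a Jacobi form up to simple factors. He proved the elliptic transformation law for a local version of this function when $D^2<0$, and he computed it when $D$ is moreover rational. In gauge theory these functions describe surface operators [GW]. Virtual genera without parabolic structure are studied in [GK] and [AKL], and Vafa–Witten theory on root stacks is set up in [JK].

We give a closed formula for K3 surfaces and curves of every genus. We know of no earlier one in rank at least two for a curve with $D^2>0$ on a surface with a holomorphic two-form.

#### 1.1.2 Some notation

Let $\mathsf X$ be the multiplicative characteristic class attached to $x(1-ye^{-x})/(1-e^{-x})$, with coefficients in $\mathbb Q(y)$. The virtual $\chi_{-y}$-genus [FG] is
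$$\chi^{\rm vir}_{-y}(Y)=\int_{[Y]^{\rm vir}}\mathsf X(T^{\rm vir}_Y).$$
Its value at $y=1$ is the virtual Euler characteristic.

Fix $r\ge1$. Let $p,\omega$ be variables, and write $q=yp$. We define
$$\zeta(x)=\frac1{(1-x)(1-yx)},\qquad \gamma(x)=\zeta(x^r)^{-1}\prod_{j=0}^{r-2}\zeta(y^jx^r),$$
$$C(\omega)=\prod_{i\ge1}\frac{\zeta(q^i\omega)\,\zeta\!\left(\frac{q^i}{y\omega}\right)}{\zeta(q^i)\,\zeta(q^i/y)}\;\zeta(q^{ri})\,\zeta(q^{ri}/y)\;\gamma\!\left(\frac{q^i}{y\omega}\right),$$
$$A^+(\omega)=\zeta(\omega)C(\omega),\qquad A^-(\omega)=A^+(p/\omega).$$
Both $A^\pm$ are units of $\mathbb Z[y][[\omega,p/\omega]]$. For a K3 surface $X$, the Göttsche–Soergel formula (see [EGL]) reads
$$Z:=\sum_n\chi_{-y}(X^{[n]})p^n=\prod_{i\ge1}(1-q^i/y)^{-2}(1-q^i)^{-20}(1-yq^i)^{-2}.$$

#### 1.1.3 The moduli schemes

Let $X$ be a complex projective K3 surface, and let $D\subset X$ be a smooth connected curve of genus $g$, so that $D^2=2g-2$. Take $c\in\operatorname{Pic}X$ and an ample class $H$ with $\gcd(r,c\cdot H)=1$. For a Mukai vector $v=(r,c,s)$, set
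$$n=c^2/2-rs+1,\qquad e=c\cdot D.$$
The moduli scheme $M=M_H(v)$ of stable sheaves is empty if $n<0$. Otherwise it is a smooth projective variety of dimension $2n$ with a universal sheaf $\mathcal E$ ([HL], [Yo]).

We consider the relative Quot schemes over $M$ which parametrize exact sequences
$$0\to K\to E|_D\to G\to0,\qquad E\in M,\qquad \chi_D(K,G)=d.$$
We write $M_d^+$ when $K$ has rank one, and $M_d^-$ when $G$ has rank one. In the two cases, Riemann–Roch gives respectively
$$d=e-r\deg K+(r-1)(1-g),\qquad d=r\deg G-e+(r-1)(1-g).\tag{1}$$
So we always assume $d\equiv\pm e+(r-1)(1-g)\pmod r$.

These are the moduli of stable parabolic sheaves of types $(1,r-1)$ and $(r-1,1)$, for weights close to each other. Their virtual tangent bundle is $T_M+R\mathrm{Hom}_D(K,G)$, of rank $2n+d$. The virtual class is recalled in §2.1.

### 1.2 The main results

#### 1.2.1 The product formula

**Theorem 1.1.** *For every rank $r\ge1$ and every genus $g\ge0$,*
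$$\chi^{\rm vir}_{-y}(M_d^\pm)=r^g\cdot[p^n\omega^d]\;Z\cdot(A^\pm)^{1-g}.$$

For $r=1$ we have $A^+=\prod_{i\ge0}\zeta(y^ip^i\omega)$ and $A^-=\prod_{i\ge1}\zeta(y^{i-1}p^i/\omega)$. This is the $\chi_y$-specialization of Mochizuki's formula with one parabolic step. For $n=d=0$ we recover the classical number $r^g$ of maximal line subbundles.

#### 1.2.2 Jacobi forms

Write $p=\exp(2\pi i\tau)$, let $\eta$ be Dedekind's function, and let
$$\phi_{-2,1}=(\omega-2+\omega^{-1})\prod_{i\ge1}\frac{(1-p^i\omega)^2(1-p^i/\omega)^2}{(1-p^i)^4}$$
be the weak Jacobi form of weight $-2$ and index one. Putting $y=1$ gives the following.

**Corollary 1.2.** *The virtual Euler characteristic of $M_d^+$ is the coefficient of $p^n\omega^d$ in*
$$r^g\,p^{1-r(g-1)/6}\,\omega^{g-1}\;\frac{\bigl(\phi_{-2,1}\,\eta(r\tau)^4\bigr)^{g-1}}{\eta(\tau)^{24}}\;\prod_{i\ge1}(1-p^{ri}\omega^{-r})^{(r-2)(2g-2)}.$$
*For $r=2$ this is, up to a monomial, a weakly holomorphic Jacobi form of weight $-12$ and index $g-1$ for $\Gamma_0(2)$, with a character.*

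The series for a fixed $c$ keeps one residue class of $(n,d)$ modulo $r$. It is a linear combination of the series obtained by multiplying $p$ and $\omega$ by $r$-th roots of unity. Up to the same elementary factors, it is therefore a Jacobi form for a subgroup of finite index.

**Remark 1.3.** Kapranov states his conjecture for topological Euler characteristics of moduli of bundles with full flags. We treat virtual invariants of the compact moduli schemes. Our flags are full in rank two. We do not treat the other flag types in higher rank, or the contribution of nonzero Higgs fields.

#### 1.2.3 The method

Markman's monodromy operators [Ma], in Oberdieck's formulation [Ob], and the universality theorem of [EGL] turn the integrals over $M$ into Gaussian expectations (§2). Torus localization then gives a formula of Vafa–Intriligator type, as in [MO]. We do not compute its terms, because its shape already reduces every genus to genus zero (§3). For a $(-2)$-curve the moduli schemes can be chosen smooth. There we use a functional equation and a Hecke symmetry, following the idea of [Kap] (§4).

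## 2. Preliminary

### 2.1 Universal classes on a curve

In this subsection $D$ is any smooth projective curve. Let $\mathfrak C_{r,e}$ be the smooth stack of coherent sheaves on $D$ of rank $r$ and degree $e$. Let $\mathfrak S$ be the stack of exact sequences $0\to K\to F\to G\to0$ with fixed ranks and degrees. It is a vector bundle stack over the stack of pairs $(K,G)$, so it is smooth and irreducible. The projection $\pi:\mathfrak S\to\mathfrak C_{r,e}$ is representable and proper, with relative tangent complex $R\mathrm{Hom}(K,G)$.

As usual, we compute on these stacks one cohomological degree at a time, using smooth varieties which approximate open substacks of finite type.

Write the Künneth decomposition of the Chern character of the universal sheaf as
$$\operatorname{ch}F=a+(\text{odd classes})+b\,[\mathrm{pt}],\qquad a=\sum_{j\ge0}a_j,\quad b=\sum_{j\ge0}b_j.$$
Here $a_j,b_j\in H^{2j}$, and we say that they have degree $j$. We have $a_0=r$ and $b_0=e$. By Heinloth [He], for $r>0$ the ring $H^*(\mathfrak C_{r,e},\mathbb Q)$ is freely generated by the odd Künneth components and the $a_j,b_j$ with $j\ge1$. We always work modulo the odd classes.

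Fix a sign $\pm$, and take the corresponding stack $\mathfrak S$ with $\chi(K,G)=d$. Then
$$\Phi_d(a,b):=\pi_*\mathsf X(R\mathrm{Hom}(K,G))$$
is a power series in the $a_j,b_j$. Tensoring $F$ with a line bundle from the base, or with $\mathcal O_D(\mathrm{pt})$, does not change $R\mathrm{Hom}(K,G)$. Hence, for a variable $x$,
$$\Phi_d(\exp(x)a,\exp(x)b)=\Phi_d(a,b),\qquad \Phi_d(a,b+a)=\Phi_d(a,b).\tag{2}$$

Now let $D\subset X$. The sheaves in $M$ are torsion free, so $\mathcal E|_{M\times D}$ is flat over $M$. It defines a morphism $M\to\mathfrak C_{r,e}$, and $M_d^\pm=M\times_{\mathfrak C_{r,e}}\mathfrak S$. The virtual class is the refined Gysin pull-back of $[\mathfrak S]$.

Define classes $a'=1+a'_1+\cdots$ and $b'=b'_1+b'_2+\cdots$ on $M$ by
$$\bigl(\operatorname{ch}(\mathcal E)\exp(-c_1(\mathcal E)/r)\bigr)\big|_{M\times D}=ra'+b'[\mathrm{pt}].$$
No odd component occurs, since $H^1(X)=0$. Gysin pull-back commutes with proper push-forward, so (2) gives
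$$\chi^{\rm vir}_{-y}(M_d^\pm)=\int_M\mathsf X(T_M)\,\Phi_d(ra',\,b'+ea').\tag{3}$$

### 2.2 Integrals over the moduli of stable sheaves

**Proposition 2.1.** *There are series $\alpha_j,\sigma_{jk}\in\mathbb Q(y)[[p]]$ $(j,k\ge1)$, independent of $X,D,H,v$, such that*
$$\int_M\mathsf X(T_M)\exp\sum_{j\ge1}(s_ja'_j+t_jb'_j)=[p^n]\;Z\exp\Bigl(\sum_j\alpha_js_j+(g-1)\sum_{j,k}\sigma_{jk}t_jt_k\Bigr).$$
*Moreover $\alpha_j=O(p^{j/2})$ and $\sigma_{jk}=\sigma_{kj}=O(p^{(j+k)/2})$.*

**Proof.** We first replace $M$ by $X^{[n]}$. Let $n\ge2$. For $x\in H^*(X,\mathbb Q)$, let
$$B(x)=\int_X\exp(\xi)\operatorname{ch}(\mathcal E)\sqrt{\operatorname{td}X}\;x^\vee,$$
where $\xi\in H^2(M,\mathbb Q)$ is Markman's normalizing class. Let $B_j(x)$ be its part in $H^{2j}$. By [Ob, Theorem 2.9], the integral of a polynomial in the $B_j(x_i)$ and the Chern classes of $M$ depends only on the polynomial and on the Mukai pairings among $v$ and the $x_i$.

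Take $x_1=[\mathrm{pt}]/r$ and $x_2^\vee=D\exp(-c/r)$. Then
$$a'=B(x_1)\exp(-B_1(x_1)),\qquad b'=B(x_2)\exp(-B_1(x_1)).$$
The pairings are $(v,v)=2n-2$, $(v,x_1)=-1$ and $(x_2,x_2)=D^2$, and the others vanish. They are the same as for $X^{[n]}$.

If $n=1$, then $M$ is a K3 surface. By [Ob, §2.4] we have $a'=1-[\mathrm{pt}]$, and $b'\in H^2(M)$ has square $D^2$, whatever the rank. The case $n=0$ is trivial.

Next let $Y$ be any smooth projective surface, with a zero-cycle $z$ and a divisor $L$. Define $a'_j$ and $b'_j$ on $Y^{[n]}$ by integrating the Chern character of the universal ideal over $z$ and over $L$. By [EGL, Theorem 4.1], the integrals in question are universal polynomials in $K_Y^2$, $c_2(Y)$, $K_YL$, $L^2$ and $\deg z$. Their generating series is multiplicative under disjoint unions. Its logarithm is therefore linear in these five numbers, as in [EGL, Theorem 4.2].

Rescaling $z$ rescales the $s_j$, and rescaling $L$ rescales the $t_j$. So the coefficient of $\deg z$ is a linear form in $s$, and that of $L^2$ is a quadratic form in $t$. The coefficient of $c_2(Y)$ involves neither. Taking $Y=X$ gives the formula. The estimates follow from $\dim X^{[n]}=2n$. ∎

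Put $\alpha=1+\sum_j\alpha_j$, regarding $\alpha_j$ as its $j$-th component. Let $\beta=\sum_{j\ge1}\beta_j$, where the $\beta_j$ are variables. Define a linear functional $\mathbb E_g$ by
$$\mathbb E_g\exp\Bigl(\sum t_j\beta_j\Bigr)=\exp\Bigl((g-1)\sum\sigma_{jk}t_jt_k\Bigr).$$
It sends monomials of degree $k$ to $O(p^{k/2})$, so it extends to power series. For any curve of genus $g$, set
$$S_{g,e}=\sum_d\omega^d\,\mathbb E_g\Phi_d(r\alpha,\beta+e\alpha).$$
Only exponents $d\equiv\pm e+(r-1)(1-g)\pmod r$ occur. By (2), $S_{g,e+r}=S_{g,e}$. We put $S_g^\pm=\sum_{e\bmod r}S_{g,e}$. Then (3) and Proposition 2.1 give
$$\chi^{\rm vir}_{-y}(M_d^\pm)=[p^n\omega^d]\;Z\,S_g^\pm.\tag{4}$$

## 3. The dependence on the genus

### 3.1 Fixed point set

Let $F_1,\dots,F_r$ be the universal sheaves on $\prod_i\mathfrak C_{1,e_i}$, with Künneth components $a^{(i)},b^{(i)}$. Let $\mathbb G_m$ act on $F_i$ with weight $i$, and let $u$ be the equivariant parameter. Put $\mathbb K=\mathbb Q(y)((u))((\omega))$.

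**Lemma 3.1.** *There are units $h_w,m_{wi}$ and elements $\ell_{wij}$ of $\mathbb K[[a^{(i)}_j]]$, independent of the curve and of the $e_i$, such that*
$$\sum_d\omega^d\,\Phi_d\Bigl(\sum_i\exp(iu)a^{(i)},\sum_i\exp(iu)b^{(i)}\Bigr)=\sum_{w=1}^rh_w^{g-1}\prod_im_{wi}^{e_i}\cdot\exp\Bigl(\sum_{i}\sum_{j\ge1}\ell_{wij}b^{(i)}_j\Bigr).$$

**Proof.** We apply virtual localization [GP] to the relative Quot scheme of $\bigoplus F_i$. A fixed subsheaf has the form $K=\bigoplus K_i$. Let $J$ be the set of $i$ for which $K_i$ has rank one. Then $|J|=1$ in the case $+$, and $|J|=r-1$ in the case $-$. In both cases there are $r$ choices of $J$.

Put $T_i=F_i/K_i$ for $i\in J$, and $T_i=K_i$ otherwise. These are torsion sheaves, say of lengths $l_i$. The fixed component for $(J,l_1,\dots,l_r)$ is a product of smooth stacks of the type $\mathfrak S$. Its virtual normal bundle is
$$N=\sum_{i\ne j}R\mathrm{Hom}(K_i,F_j/K_j),$$
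and the integrand is $\omega^d\,\mathsf X(R\mathrm{Hom}(K,G))/\mathrm{Eu}(N)$. We show that, for fixed $J$, the sum over the $l_i$ has the shape of one summand in the lemma.

Suppose first that all $l_i$ vanish. The contribution $I_0$ is then a product over $i\in J$ and $j\notin J$. Each factor is the multiplicative class of $R\mathrm{Hom}(F_i,F_j)$ attached to the unit
$$\omega\,\frac{1-y\exp(-x-(j-i)u)}{1-\exp(-x-(j-i)u)}\in\mathbb K[[x]].$$
By Grothendieck–Riemann–Roch, the Chern character of this complex is a linear form in $g-1$, the $e_i$ and the $b^{(i)}_k$ $(k\ge1)$. Its coefficients depend only on the $a^{(i)}$. So $I_0$ has the required shape.

For general $l_i$, we pass to the stack on which each $T_i$ has a complete flag. It is smooth, and it is proper and generically finite of degree $\prod l_i!$ over the fixed component. Put $l=\sum l_i$. The graded pieces are line bundles $L_\nu$ placed at points $x_\nu\in D$, for $1\le\nu\le l$. Write $z_\nu=c_1(L_\nu)$.

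The flags are built in $l$ steps. At each step we choose either a quotient of length one of a rank one sheaf $K'$, or a subsheaf of length one of a rank one sheaf $G'$. Take a locally free resolution $V_1\to V_0$ of that sheaf. The step is then a zero locus in the bundle of quotient lines of $V_0|_{x_\nu}$, or of lines in $(V_1\otimes T_D)|_{x_\nu}$. It has the expected codimension, by the dimensions of the smooth stacks. The push-forward, with $x_\nu$ kept, is therefore given in the two cases by
$$z_\nu^k\mapsto c_k(-K'^\vee|_{x_\nu}),\qquad (-z_\nu)^k\mapsto c_{k+2}\bigl((G'\otimes T_D)|_{x_\nu}\bigr).$$
In other words, we multiply by a Chern series in $z_\nu^{-1}$, and also by $z_\nu^2$ in the second case, and take the constant term in $z_\nu$.

Both these Chern series and the integrand are multiplicative in $K$-theory. Every class involving two graded pieces is supported on the diagonal $\Delta_{\nu\nu'}=\{x_\nu=x_{\nu'}\}$. Hence the contribution of the component is
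$$I_0\cdot\frac{\omega^{r(l'-l'')}}{\prod l_i!}\int_{D^l}\mathrm{CT}_{z}\ \prod_\nu\varphi_\nu\prod_{\nu<\nu'}\bigl(1+\Delta_{\nu\nu'}\psi_{\nu\nu'}\bigr),\tag{5}$$
where $l'=\sum_{i\in J}l_i$ and $l''=l-l'$. Here $\varphi_\nu$ is a series in $z_\nu^{\pm1}$ and in the classes $\operatorname{ch}F_i$ and $K_D$ at $x_\nu$. The factor $\psi_{\nu\nu'}$ is a series in $z_\nu^{\pm1}$, $z_{\nu'}^{\pm1}$ and $K_D$. These series depend only on $J$ and on which of the $T_i$ the indices belong to.

Expand the last product in (5) as a sum over graphs on $\{1,\dots,l\}$. The constant term and the integral both factor over the connected components of a graph. By the exponential formula, the sum of (5) over all $l_i$ equals $I_0\exp W$, where $W$ is the sum over nonempty connected graphs. These sums converge. Indeed, (5) is supported in codimension at least $l''$, so it has degree at least $l''$, and this bound passes to the logarithm.

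The term of a connected graph is supported on the small diagonal. It is thus the integral over $D$ of a universal series in the $\operatorname{ch}F_i$ and $K_D$. Modulo odd classes,
$$\operatorname{ch}F_i=a^{(i)}+b^{(i)}[\mathrm{pt}],\qquad K_D=(2g-2)[\mathrm{pt}].$$
Since $[\mathrm{pt}]^2=0$, the series $W$ is a linear form in $g-1$, the $e_i$ and the $b^{(i)}_j$ $(j\ge1)$. This proves the lemma. ∎

### 3.2 The recursion

**Proposition 3.2.** *For all $g\ge0$ we have $S_{g+1}^\pm\,S_0^\pm=r\,S_g^\pm$.*

**Proof.** In Lemma 3.1 take $(e_1,\dots,e_r)=(e,0,\dots,0)$. By freeness of the cohomology ring we may substitute
$$a^{(i)}=\alpha\ \text{ for all } i,\qquad b^{(1)}=\beta+e\alpha,\qquad b^{(i)}=0\ \text{ for } i>1.$$
Apply $\mathbb E_g$. The exponent of a Gaussian expectation is proportional to $g-1$, so the result has the form
$$S_{g,e}(u)=\sum_{w=1}^r\lambda_w^{g-1}\mu_w^e,\tag{6}$$
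with units $\lambda_w,\mu_w\in\mathbb K[[p]]$ independent of $g$ and $e$.

The left side of Lemma 3.1 has no pole in $u$. So $S_{g,e}(u)$ lies in the subring $\mathbb Q(y)[[u]]((\omega))[[p]]$, and $S_{g,e}(0)=S_{g,e}$. The $\lambda_w$ and $\mu_w$ themselves may have poles. We will therefore specialize only polynomial relations among the $S_{g,e}(u)$.

Consider $g=1$. By (6), the $S_{1,e}(u)$ with $e\ge0$ are the power sums of $r$ elements. Newton's identities survive at $u=0$, so $S_{1,e}=\sum_{w=1}^r\bar\mu_w^{\,e}$ for some $\bar\mu_w$ in an algebraically closed field of characteristic zero. This sequence has period $r$. By linear independence of characters, every $\bar\mu_w$ is an $r$-th root of unity. Hence $S_{1,e}$ is a constant. But it involves only powers $\omega^d$ with $d\equiv\pm e\pmod r$. We conclude that
$$S_{1,e}=r\ \text{ if } r\mid e,\qquad S_{1,e}=0\ \text{ otherwise}.\tag{7}$$

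Let $\mathcal H_g=(S_{g,i+j}(u))_{0\le i,j<r}$ and $V=(\mu_w^i)_{i,w}$. Then $\mathcal H_g=V\operatorname{diag}(\lambda_w^{g-1})V^t$, and $\det\mathcal H_1\ne0$ by (7). It follows that
$$\mathcal H_{g+1}\operatorname{adj}(\mathcal H_1)\,\mathcal H_0=\det(\mathcal H_1)\,\mathcal H_g.$$
Put $u=0$ and use (7). The $(0,e)$ entry gives
$$\sum_{i\bmod r}S_{g+1,i}\,S_{0,e-i}=r\,S_{g,e}.$$
Summing over $e$ modulo $r$ proves the proposition. ∎

## 4. The case of a rational curve

It remains to prove $S_0^\pm=A^\pm$. Put $s^\pm(n,d)=[p^n\omega^d]\,ZS_0^\pm$, which is zero for $n<0$. By (4), we may compute these numbers on any convenient examples.

### 4.1 Smoothness and some isomorphisms

Take an elliptic K3 surface with a section $\Sigma$, fibre class $f$, and a fibre of type $I_3$. Let $D,D'$ be the components of that fibre which do not meet $\Sigma$. Consider
$$c=\Sigma+mf+jD',\qquad H_0=\Sigma+kf\quad(k\ge2).$$
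Then $H_0$ is nef and big, and $H_0\cdot D=0$. We choose $k$ so that $c\cdot H_0=k+m-2$ is prime to $r$. For $v=(r,c,s)$ we have $e=j$ and $n=m-j^2-rs$. Thus every pair $(n,e)$ occurs. Below we also allow $c$ to change by multiples of $D$, which does not affect $c\cdot H_0$.

The walls for $v$ are locally finite in the positive cone [HL, §4.C]. Let $H_1$ be an ample class on no wall. Then $H=NH_0+rH_1$ lies in one chamber for all large $N$. We take $N$ prime to $r$ and put $M(v)=M_H(v)$.

The points of $M(v)$ are exactly the sheaves which are slope stable for $H_0$. Indeed, a sheaf in $M(v)$ is $H_0$-semistable by passage to the limit, and then stable by coprimality. Conversely, the $H_1$-slopes of the subsheaves of a given sheaf are bounded above. So an $H_0$-stable sheaf is $H$-stable for large $N$.

**Lemma 4.1.** *The morphism $M(v)\to\mathfrak C_{r,e}$ is smooth. Hence all relative Quot schemes of $\mathcal E|_{M(v)\times D}$ are smooth of the expected dimension, and their virtual genera are the ordinary ones.*

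**Proof.** We need the surjectivity of $\operatorname{Ext}^1(E,E)\to\operatorname{Ext}^1_X(E,E|_D)$. By Serre duality it suffices to show that $\operatorname{Hom}(E,E(D))$ is spanned by the canonical inclusion $\iota$.

Let $\phi:E\to E(D)$. The coefficients of its characteristic polynomial lie in the one-dimensional spaces $H^0(\mathcal O(iD))$. So $\phi-\lambda\iota$ has determinant zero for some $\lambda\in\mathbb C$. Since $E$ and $E(D)$ are $H_0$-stable of the same slope, $\phi=\lambda\iota$. ∎

Given a quotient $E|_D\to G$, put $E'=\ker(E\to G)$. Then $G(-D)$ is a subsheaf of $E'|_D$. This Hecke transformation is invertible, as in [Mo1, §2.2]. It preserves $H_0$-stability, because $H_0\cdot D=0$. We use it in two cases.

(a) If $G$ has rank one, then $v(E')=v-(0,D,\deg G+1)$. By (1), we obtain an isomorphism $M(v)^-_d\cong M(v')^+_{-d}$ with $n'=n+d$. Therefore, for all integers $n,d$,
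$$s^-(n,d)=s^+(n+d,-d).\tag{8}$$

(b) If $G$ is torsion of length $l$, then $n'=n+rl$. The scheme of torsion quotients of length $l$ over $M(v)$ is isomorphic to the scheme $\mathcal T_l(v')$ of torsion subsheaves of length $l$ over $M(v')$.

### 4.2 The number of subsheaves

We use Katz's theorem [Kat]. If two complex varieties have models over a finitely generated ring with equal numbers of points over every finite field receiving that ring, then their $E$-polynomials agree. So a universal linear relation among point counts over $\mathbb F_y$, with coefficients rational in $y$, also holds for the $\chi_{-y}$-genera. In the counts below $y$ is a prime power, and $\zeta$ is the zeta function of $\mathbb P^1$.

Let $F=V\oplus T$ be a sheaf on $\mathbb P^1_{\mathbb F_y}$ of rank $r$ and degree $e$. Here $V$ is locally free and $T$ is torsion of degree $t$. Put
$$P_T(x)=\sum_{T'\subset T}x^{t'},\qquad t'=\deg T'.$$
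We need three standard facts.

- Since $T$ is isomorphic to its dual, $P_T$ is invariant under $t'\mapsto t-t'$.
- A subsheaf of $F$ is given by subsheaves $T'\subset T$ and $W\subset V$, and a map $W\to T/T'$. There are $y^{(t-t')\operatorname{rank}W}$ such maps.
- The subsheaves of finite colength in a bundle of rank $k$ have generating function $\prod_{j=0}^{k-1}\zeta(y^jx)$.

**Lemma 4.2.** *Put $R(x)=\prod_{i\ge1}\prod_{j=1}^r\zeta(y^{-j}q^{ri}x)$. Then*
$$\sum_l\chi_{-y}(\mathcal T_l(v))\,x^l=[p^n]\;Z\,R(x).$$

**Proof.** By the facts above, the torsion quotients of $F$ have generating function $P_T(y^rx)\prod_{j=0}^{r-1}\zeta(y^jx)$. Fix $c$, and put $\mathcal R(x)=\sum_{s,l}\chi_{-y}(\mathcal T_l(v))p^nx^l$. The isomorphism (b) gives
$$\mathcal R(x)=\mathcal R(q^rx)\prod_{j=0}^{r-1}\zeta(y^jp^rx).$$
By iteration, $\mathcal R(x)=\mathcal R(0)R(x)$. By Proposition 2.1, $\mathcal R(0)$ is the part of $Z$ with exponents in one residue class modulo $r$. Since $R$ is a series in $p^r$, the lemma follows. ∎

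**Lemma 4.3.** *The following identity holds coefficientwise in $p$ and $\omega$:*
$$\omega\,S_0^+(\omega)-\frac1{y\omega}\Bigl(\frac{S_0^-}{\gamma}\Bigr)\Bigl(\frac1{y\omega}\Bigr)=\sum_{m\in\mathbb Z}\frac{y^mR(y^{r-1})-R(y)}{y-1}\,\omega^m.\tag{9}$$

**Proof.** Let $N_F^\pm(\omega)$ count the sequences $0\to K\to F\to G\to0$ of type $\pm$, with weight $\omega^d$. Write
$$[k]=\frac{y^k-1}{y-1},\qquad h^i_\ell=h^i(V(-\ell)),\qquad \chi_\ell=h^0_\ell-h^1_\ell=e-t-r\ell+r,$$
and put $\Pi(\omega)=\sum_{T'}y^{t-t'}\omega^{t-rt'}$. There are $[h^0_\ell]$ subsheaves $\mathcal O(\ell)\subset V$. By (1),
$$\omega N_F^+(\omega)=\Pi(\omega)\sum_\ell[h^0_\ell]\,\omega^{\chi_\ell}.$$

A subsheaf of $V$ of rank $r-1$ has finite colength in the kernel of a surjection onto a line bundle. The choices of this subsheaf contribute $\prod_{j=0}^{r-2}\zeta(y^j\omega^r)$. Counting all nonzero maps to line bundles, instead of surjections, multiplies the series by $\zeta(\omega^r)$. By Serre duality there are $[h^1_\ell]$ nonzero maps $V\to\mathcal O(\ell-2)$ up to scalars. Using the symmetry of $P_T$, we find
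$$N_F^-(\omega)=\gamma(\omega)\Bigl(\sum_{T'}y^{(r-1)t'}\omega^{rt'-t}\Bigr)\sum_\ell[h^1_\ell]\,\omega^{-\chi_\ell-1}.$$
The substitution $\omega\mapsto1/(y\omega)$ turns the sum over $T'$ into $\Pi(\omega)$. Since $[h^0_\ell]-y^{\chi_\ell}[h^1_\ell]=[\chi_\ell]$, we obtain
$$\omega N_F^+(\omega)-\frac1{y\omega}\Bigl(\frac{N_F^-}\gamma\Bigr)\Bigl(\frac1{y\omega}\Bigr)=\Pi(\omega)\sum_\ell[\chi_\ell]\,\omega^{\chi_\ell}=\sum_{m\equiv e\ (r)}\frac{y^mP_T(y^{r-1})-P_T(y)}{y-1}\,\omega^m.$$

Take $F=E|_D$, and sum over the points $E$ of $M(v)$. Each coefficient is a relation among finitely many varieties, so it holds for their $\chi_{-y}$-genera. By (4) and Lemmas 4.1 and 4.2, this is the part of $Z\cdot(9)$ involving $p^n\omega^m$ with $m\equiv e\pmod r$. Every pair $(n,e)$ occurs, so (9) follows. ∎

### 4.3 The generating function

**Proposition 4.4.** *We have $S_0^\pm=A^\pm$.*

**Proof.** We first check that $A^\pm$ satisfy (8) and (9). The coefficients of $ZA^\pm$ satisfy (8) by the definition of $A^-$. Shifting the index in the product for $C$ gives
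$$A^-\Bigl(\frac1{y\omega}\Bigr)=A^+(q\omega)=\gamma\Bigl(\frac1{y\omega}\Bigr)\zeta\Bigl(\frac1{y\omega}\Bigr)C(\omega).$$
The coefficient of each power of $p$ in $C$ is a Laurent polynomial in $\omega$. Moreover,
$$\omega\zeta(\omega)-\frac1{y\omega}\zeta\Bigl(\frac1{y\omega}\Bigr)=\sum_{m\in\mathbb Z}[m]\,\omega^m.$$
So the left side of (9), for $A^\pm$, equals
$$\sum_m\frac{y^mC(1/y)-C(1)}{y-1}\,\omega^m.$$
From the definitions,
$$C(1)=\prod_{i\ge1}\prod_{j=1-r}^{0}\zeta(y^jq^{ri})=R(y),\qquad C(1/y)=\prod_{i\ge1}\prod_{j=-1}^{r-2}\zeta(y^jq^{ri})=R(y^{r-1}).$$
Thus $A^\pm$ satisfy (9).

Now write $Z(S_0^\pm-A^\pm)=\sum_n\delta_n^\pm(\omega)p^n$, and suppose that $\delta^\pm_k=0$ for all $k<n$. By (8), the coefficient of $\omega^d$ in $\delta_n^\pm$ is a coefficient of $\delta^\mp_{n+d}$, so it vanishes for $d<0$. By (9),
$$\omega\,\delta_n^+(\omega)=\frac1{y\omega}\Bigl(\frac{\delta_n^-}\gamma\Bigr)\Bigl(\frac1{y\omega}\Bigr).$$
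The left side has only positive powers of $\omega$, and the right side only negative powers. Hence $\delta_n^\pm=0$, and the proposition follows by induction. ∎

**Proof of Theorem 1.1.** Propositions 3.2 and 4.4 give $S_g^\pm=r^g(A^\pm)^{1-g}$. Substitute this into (4). ∎

## References

[AKL] N. Arbesfeld, M. Kool, T. Laarakker, *Vafa–Witten invariants from wall-crossing for framed sheaves*, arXiv:2602.07898.

[EGL] G. Ellingsrud, L. Göttsche, M. Lehn, *On the cobordism class of the Hilbert scheme of a surface*, J. Algebraic Geom. 10 (2001).

[FG] B. Fantechi, L. Göttsche, *Riemann–Roch theorems and elliptic genus for virtually smooth schemes*, Geom. Topol. 14 (2010).

[GK] L. Göttsche, M. Kool, *Virtual refinements of the Vafa–Witten formula*, arXiv:1703.07196.

[GP] T. Graber, R. Pandharipande, *Localization of virtual classes*, Invent. Math. 135 (1999).

[GW] S. Gukov, E. Witten, *Gauge theory, ramification, and the geometric Langlands program*, arXiv:hep-th/0612073.

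[He] J. Heinloth, *Cohomology of the moduli stack of coherent sheaves on a curve*, in Geometry and Arithmetic, EMS, 2012.

[HL] D. Huybrechts, M. Lehn, *The geometry of moduli spaces of sheaves*, 2nd ed., Cambridge University Press, 2010.

[JK] Y. Jiang, P. Kundu, *The Tanaka–Thomas's Vafa–Witten invariants via surface Deligne–Mumford stacks*, arXiv:1903.11477.

[Kap] M. Kapranov, *The elliptic curve in the S-duality theory and Eisenstein series for Kac–Moody groups*, arXiv:math/0001005.

[Kat] N. Katz, appendix to T. Hausel, F. Rodriguez-Villegas, *Mixed Hodge polynomials of character varieties*, Invent. Math. 174 (2008).

[Ma] E. Markman, *On the monodromy of moduli spaces of sheaves on K3 surfaces*, J. Algebraic Geom. 17 (2008).

[MO] A. Marian, D. Oprea, *Virtual intersections on the Quot scheme and Vafa–Intriligator formulas*, Duke Math. J. 136 (2007).

[Mo1] T. Mochizuki, *The geometry of the parabolic Hilbert schemes*, arXiv preprint, 2002.

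[Mo2] T. Mochizuki, *Donaldson type invariants for algebraic surfaces*, Lecture Notes in Math. 1972, Springer, 2009.

[Ob] G. Oberdieck, *Universality of descendent integrals over moduli spaces of stable sheaves on K3 surfaces*, SIGMA 18 (2022), 076.

[Yo] K. Yoshioka, *Moduli spaces of stable sheaves on abelian surfaces*, Math. Ann. 321 (2001).
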